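\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title[Preperiodic points and the number of bad primes]{Preperiodic points of $x^d+c$ in large degree\\ and the number of bad primes}
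\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15; Secondary: 37P35, 37P05, 11G50, 11J86.}

\begin{document}

\begin{abstract}
Given a number field $K$ of degree $t$ and $c\in K$, let $s_d(c)$ be the number of primes in the denominator of $c$ whose norm is $1$ modulo $d$. We show that if $d$ is large in terms of $t$, if $h(c)>\log 3$, and if $x^d+c$ has $n\geq2$ preperiodic points in $K$ with distinct images, then $s_d(c)\gg_{n,t}d^{\,n-2}$. In particular, the list of portraits found by Doyle and Hindes, and their bound of $3$ for the period, are valid as soon as $d\gg_t s_d(c)+1$, however large the primes in the denominator of $c$ may be. The results are unconditional. In place of $p$-adic linear forms in logarithms, we use an interpolation determinant and the geometry of torsion points in algebraic tori.
\end{abstract}

\maketitle

\section{Introduction}

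Let $K$ be a number field of degree $t$, let $c\in K$, and let $f_{d,c}(x)=x^d+c$ with $d\geq2$. According to the conjecture of Morton and Silverman \cite{MS}, the set $\PrePer(f_{d,c},K)$ of preperiodic points of $f_{d,c}$ in $K$ has size bounded in terms of $d$ and $t$. Benedetto \cite{Ben07} gave a bound in terms of $d$, $t$, and the number of primes of bad reduction. Looper \cite{Loo} deduced a bound in terms of $K$ and $d\geq5$ from the $abc$-conjecture, and Zhang \cite{Zha} recently proved such a bound unconditionally for all $d\geq4$, and for $d=3$ if $\sqrt{-3}\notin K$. Much more should be true in large degree. Assuming $abc$, Doyle and Hindes \cite{DH24} determined the structure of $\PrePer(f_{d,c},K)$ for all $c\in K$ and all $d\gg_K0$; see also \cite{Pan} for $K=\Q$. In \cite[Theorem 1.1]{DH25} they obtained the same structure unconditionally for $S$-integers $c$ and $d\geq D(q,t)$, where $q$ is the largest residue characteristic in $S$. The dependence on $q$ comes from $p$-adic linear forms in logarithms, and it forces $d$ to exceed every prime in the denominator of $c$.

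In this paper we remove the dependence on the size of these primes. Only their number matters, and most of them need not even be counted. Call a prime $\p$ of $K$ a \emph{pole} of $c$ if $\ord_\p(c)<0$, and set
\[
s_d(c):=\#\{\text{poles $\p$ of $c$ with } N\p\equiv1 \!\!\pmod d\}.
\]
We write $h$ for the absolute logarithmic height, $\mu_K$ for the group of roots of unity in $K$, and $\mu_{K,d}$ for its $d$-torsion subgroup.

\begin{thm}\label{thm:class}
For each $t\geq1$ there is a constant $D(t)$ with the following property. Let $K$ be a number field of degree $t$, let $c\in K$, and suppose that
\[
d\geq D(t)\,\big(s_d(c)+1\big).
\]
Then the following hold for $f=f_{d,c}$.
\begin{enumerate}
\item[\textup{(1)}] If $c\neq0$, then every cycle of $f$ in $K$ has length at most $3$.
\item[\textup{(2)}] If $h(c)>\log3$ and $\PrePer(f,K)\neq\varnothing$, then one of the following occurs:
\begin{enumerate}
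\item[\textup{(a)}] $c=y-y^d$ for a unique $y\in K$, and $\PrePer(f,K)=\mu_{K,d}\,y$;
\item[\textup{(b)}] $s_d(c)\geq1$, and $\PrePer(f,K)$ is a disjoint union $\mu_{K,d}\,x\cup\mu_{K,d}\,y$, where $(f(x),f(y))$ is $(x,y)$, $(y,x)$, or $(\zeta y,y)$ with $1\neq\zeta\in\mu_{K,d}$.
\end{enumerate}
For given $d$ and $t$, case \textup{(b)} occurs for only finitely many $c\in\Qbar$, even as $K$ varies.
\item[\textup{(3)}] If $h(c)\leq\log3$, then $\PrePer(f,K)\subseteq\mu_K\cup\{0\}$.
\end{enumerate}
\end{thm}

If $c$ is an $S$-integer and $d\geq q^t$, then $s_d(c)=0$ and case (b) is excluded. Thus \cite[Theorem 1.1]{DH25} follows from the case $s_d(c)=0$ of Theorem \ref{thm:class}. We derive Theorem \ref{thm:class} from the cases $n=2$ and $n=3$ of our main result, which says that each further preperiodic point, counted up to $\mu_{K,d}$, costs a further factor of $d$ in the number of poles.

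\begin{thm}\label{thm:main}
For each $t\geq1$ there are constants $D_0(t)$ and $\kappa(n,t)>0$, $n\geq2$, with the following property. Let $K$ be a number field of degree $t$, let $d\geq D_0(t)$, and let $c\in K$ satisfy $h(c)>\log3$. If $f_{d,c}$ has $n\geq2$ preperiodic points in $K$ with pairwise distinct images, for instance $n$ distinct periodic points, then
\[
s_d(c)\geq\kappa(n,t)\,d^{\,n-2}.
\]
\end{thm}

In particular, the bound in \cite[Corollary 1.2]{DH25} can be made to depend on $|S|$ rather than on $q$, and it survives when the number of poles grows like any fixed power of $d$.

\begin{cor}\label{cor:bound}
Let $K$ be a number field of degree $t$ and let $c\in K$.
\begin{enumerate}
\item[\textup{(1)}] Let $k\geq0$ be an integer. If $d$ is sufficiently large in terms of $k$ and $t$, and if $s_d(c)\leq d^k$, then $|\PrePer(f_{d,c},K)|\leq(k+2)|\mu_K|$.
\item[\textup{(2)}] If $c$ has at most $s$ poles, then $|\PrePer(f_{d,c},K)|\leq B(s,t)$ for all $d\geq2$, where $B(s,t)$ depends only on $s$ and $t$.
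\end{enumerate}
\end{cor}

The classification of portraits extends as well, since case (b) contributes no new graph. Following \cite{DH24,DH25}, the \emph{skeleton} of $f=f_{d,c}$ over $K$ is obtained from the directed graph of $f$ acting on $f(\PrePer(f,K))$ by attaching one new preimage to each vertex that has none.

\begin{cor}\label{cor:portraits}
After enlarging $D(t)$, the following holds. If $c\neq0$ and $d\geq D(t)(s_d(c)+1)$, then the skeleton of $f_{d,c}$ over $K$ is either empty or isomorphic, as an unlabeled directed graph, to one of the twelve graphs in \cite[Table 1]{DH25}.
\end{cor}

\begin{remark}
One would like to have Theorem \ref{thm:class} with no condition on $s_d(c)$ and without case (b). For a fixed field $K$ this is what $abc$ predicts \cite{DH24}, and we do not prove it. Already over $\Q$, ruling out (b) would require showing that $(a^d-b^d)/(a-b)=p^{d-1}$ has no solution with $a,b$ coprime, $p$ prime, and $d$ large. Note also that our results and those of \cite{Zha} do not imply one another: Zhang's bounds hold for every $c$ but depend on $K$ and $d$, while ours restrict $c$ but are uniform in $d$ and in all fields of degree $t$.
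\end{remark}

The proof of Theorem \ref{thm:main} is in the spirit of Runge's method; see \cite{Lev}. Given preperiodic points $\alpha_1,\dots,\alpha_n$ with distinct images, the point $u=(\alpha_1/\alpha_n,\dots,\alpha_{n-1}/\alpha_n)$ has multiplicatively independent coordinates, and at each pole of $c$ it is extremely close to a $d$-torsion point of $\Gm^{n-1}$. We show that a positive proportion of all $d^{n-1}$ such torsion points must arise in this way, up to Galois conjugacy. A single pole accounts for at most $d$ of them.

The paper is organized as follows. Section \ref{sec:interp} contains an interpolation result for sets of torsion points, Section \ref{sec:approx} turns it into a Diophantine approximation theorem, and Section \ref{sec:preper} contains the proofs of the results stated above.

\section{Interpolation on roots of unity}\label{sec:interp}

In this section all varieties are defined over $\Qbar$, and $\Gm^r\subset\mathbb A^r\subset\PP^r$ in the usual way. We write $\mu_d$ for the group of $d$th roots of unity in $\Qbar$. A \emph{torsion coset} is a translate of a subtorus of $\Gm^r$ by a torsion point.

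\begin{defin}
A finite set $Z\subset\mathbb A^r(\Qbar)$ is \emph{$L$-independent} if every function $Z\to\Qbar$ is the restriction of a polynomial of degree at most $L$. For a primitive vector $a\in\Z^r$, a \emph{line of direction $a$} in $\mu_d^r$ is a coset of the subgroup $\{(\zeta^{a_1},\dots,\zeta^{a_r}):\zeta\in\mu_d\}$, which has order $d$. A set $Z\subseteq\mu_d^r$ is \emph{$M$-sparse} if every line whose direction satisfies $\|a\|:=\max_i|a_i|\leq M$ contains at most $d/M$ points of $Z$.
\end{defin}

\begin{prop}\label{prop:interp}
For each $r\geq1$ there is a constant $C_1(r)\geq1$ such that if $0<\eps\leq1$, $M\geq(C_1(r)/\eps)^r$, and $d\geq M^2$, then every $M$-sparse subset of $\mu_d^r$ is $\eps d$-independent.
\end{prop}

The principle that lines are the only obstruction to interpolation on roots of unity appears, for $r=2$, in Cohen's work on the fractal uncertainty principle \cite[Lemma 1]{Coh}; see \cite{LZ} for that problem in higher dimension. We prove the form that we need from the following theorem of Mart\'inez, which sharpens the torsion case of a result of Amoroso and Viada \cite{AV}.

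\begin{thm}[{\cite[Theorem 3.4]{Mar}}]\label{thm:martinez}
There is a constant $C_0=C_0(r)\geq1$ with the following property. Let $V$ be a positive-dimensional irreducible component of an algebraic subset of $\Gm^r$ defined by polynomials of degree at most $\delta$. If $V$ is not a torsion coset, then some polynomial of degree at most $C_0\delta$ vanishes at every torsion point of $V$ but not identically on $V$.
\end{thm}

For torsion cosets we use sparseness instead.

\begin{lem}\label{lem:coset}
Let $0<\sigma\leq1$, $M\geq(r/\sigma)^r$, and $d\geq M^2$. If $Z\subseteq\mu_d^r$ is $M$-sparse and $V\subseteq\Gm^r$ is a torsion coset of dimension $k\geq1$, then some polynomial of degree at most $\sigma d$ vanishes on $Z\cap V$ but not identically on $V$.
\end{lem}

\begin{proof}
We may assume that $V=zT$, where $z\in Z$ and $T$ is a subtorus, so that $|V\cap\mu_d^r|=d^k$. Fix an isomorphism $\Gm^k\to T$, say $y\mapsto(y^{\chi_1},\dots,y^{\chi_r})$; the vectors $\chi_i$ generate $\Z^k$. Let $m=\lfloor\sigma d/r\rfloor$. Then $m+1>dM^{-1/r}$, so that
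\begin{equation}\label{eq:m}
(m+1)^k>d^k/M\qquad\text{and}\qquad m+1>M.
\end{equation}
The monomials $X^b$ with $0\leq b_i\leq m$ have degree at most $\sigma d$. Their restrictions to $V$ span a space whose dimension $Q$ is the number of distinct sums $\sum b_i\chi_i$. Hence it suffices to show that $Q>|Z\cap V|$.

Renumber the coordinates so that $\Delta=|\det(\chi_1,\dots,\chi_k)|$ is maximal among all choices of $k$ of the $\chi_i$. The group $G=\Z^k/\langle\chi_1,\dots,\chi_k\rangle$ has order $\Delta$ and is generated by $\chi_{k+1},\dots,\chi_r$. The set of sums of at most $j$ of these generators, with repetition allowed, grows strictly with $j$ until it is all of $G$. For $j=m$ it therefore has at least $\min\{\Delta,m+1\}$ elements, and so
\[
Q\geq(m+1)^k\min\{\Delta,m+1\}.
\]
If $\Delta>M$, then \eqref{eq:m} gives $Q>d^k\geq|Z\cap V|$. If $\Delta\leq M$, consider the nonzero vector with entries $\det(\chi_i,\chi_2,\dots,\chi_k)$, $1\leq i\leq r$, and divide it by the greatest common divisor of its entries. The result is a primitive vector $a$ with $\|a\|\leq M$ that defines a one-parameter subgroup of $T$. Thus $V\cap\mu_d^r$ is a union of $d^{k-1}$ lines of direction $a$, and $|Z\cap V|\leq d^k/M<Q$.
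\end{proof}

We now bound the number of points of a sparse set on an arbitrary curve. The passage from such a bound to interpolation is Demailly's argument with Seshadri constants; see \cite[\S5.1]{Laz}.

\begin{proof}[Proof of Proposition \ref{prop:interp}]
Take $C_1=r^2C_0^{r-1}$ and $\sigma=\eps/(rC_0^{r-1})$, so that Lemma \ref{lem:coset} applies. Let $Z$ be $M$-sparse, and put $\delta_j=C_0^j\sigma d$ and $\lambda=\delta_{r-1}=\eps d/r$. We claim that
\begin{equation}\label{eq:curves}
\sum_{z\in Z}\mult_z\Gamma\leq\lambda\deg\Gamma\qquad\text{for every irreducible curve }\Gamma\subseteq\PP^r.
\end{equation}
Suppose that this fails for $\Gamma$. Then $\Gamma^\circ=\Gamma\cap\Gm^r$ is a curve, and by B\'ezout's theorem every polynomial of degree at most $\lambda$ that vanishes on $Z\cap\Gamma$ vanishes on $\Gamma^\circ$. For $0\leq j\leq r-1$, let $X_j\subseteq\Gm^r$ be the common zero set of the polynomials of degree at most $\delta_j$ that vanish on $Z\cap\Gamma$. Then
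\[
X_{-1}:=\Gm^r\supseteq X_0\supseteq\dots\supseteq X_{r-1}\supseteq\Gamma^\circ.
\]
Let $0\leq j\leq r-1$, and let $V$ be a component of $X_{j-1}$ containing $\Gamma^\circ$. Some polynomial of degree at most $\delta_j$ vanishes on $Z\cap V\supseteq Z\cap\Gamma$ but not on $V$. This follows from Lemma \ref{lem:coset} if $V$ is a torsion coset, as it is when $j=0$, and from Theorem \ref{thm:martinez} otherwise. Hence $V\not\subseteq X_j$. Every component of $X_j$ containing $\Gamma^\circ$ lies in some such $V$, so the largest dimension of a component containing $\Gamma^\circ$ drops at each of the $r$ steps. This is impossible, as it starts at $r$ and remains at least $1$. This proves \eqref{eq:curves}.

If $r=1$, then \eqref{eq:curves} says that $|Z|\leq\eps d$, and Lagrange interpolation finishes the proof. If $r\geq2$, let $\widetilde\PP$ be the blow-up of $\PP^r$ along $Z$, with exceptional divisor $E$, and let $\mathcal H$ be the pullback of a hyperplane. The class $\lambda\mathcal H-E$ is nef: it is positive on curves in $E$, and it is nonnegative on all other curves by \eqref{eq:curves}. Let $L=\lfloor\eps d\rfloor$. Since $K_{\widetilde\PP}=-(r+1)\mathcal H+(r-1)E$, the divisor
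\[
(L\mathcal H-E)-K_{\widetilde\PP}=r(\lambda\mathcal H-E)+(L+r+1-\eps d)\mathcal H
\]
is nef and big. By the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{Laz}, we have $H^1(\widetilde\PP,L\mathcal H-E)=0$. Therefore the restriction map from $H^0(\widetilde\PP,L\mathcal H)$ to $H^0(E,L\mathcal H|_E)\cong\Qbar^{\,Z}$ is surjective, which says that $Z$ is $L$-independent.
\end{proof}

We will also need to adjoin a few points that are not torsion.

\begin{lem}\label{lem:add}
If $Z$ is $L$-independent and $w\notin Z$, then $Z\cup\{w\}$ is $(L+1)$-independent.
\end{lem}

\begin{proof}
Choose a linear polynomial $\ell$ that vanishes at $w$ and at no point of $Z$, and a polynomial $g$ of degree at most $L$ that agrees with $1/\ell$ on $Z$. Then $1-\ell g$ vanishes on $Z$ but not at $w$.
\end{proof}

\section{Approximation by roots of unity}\label{sec:approx}

We first fix notation. Let $K\subset\Qbar$ be a number field of degree $t$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and let $n_v=[K_v:\Q_v]/t$, so that $h(\alpha)=\sum_vn_v\log^+|\alpha|_v$. We use the same conventions for other number fields. For $u\in(K^\times)^r$ we write $h(u)=\sum_ih(u_i)$ and $u^j=(u_1^j,\dots,u_r^j)$. If $\p$ lies over $p$, then $K_\p$ contains exactly $(N\p-1)p^a$ roots of unity for some $a$ with $\varphi(p^a)\leq t$. In particular,
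\begin{equation}\label{eq:localmu}
K_\p\text{ contains at most }2tN\p\text{ roots of unity.}
\end{equation}

\begin{defin}
A \emph{system of approximations of level $d$} to $u\in(K^\times)^r$ consists of a nonempty finite set $\Sigma$ of primes of $K$ and, for each $\p\in\Sigma$, an integer $m_\p\geq d/2$ and a point $z_\p\in K_\p^r$ such that
\[
z_{\p,i}^d=1\qquad\text{and}\qquad\ord_\p(u_i-z_{\p,i})\geq m_\p\qquad(1\leq i\leq r).
\]
Let $Z(\p)\subseteq\mu_d^r$ be the Galois orbit formed by the images of $z_\p$ under all embeddings $\Q(z_\p)\to\Qbar$. For $\Sigma'\subseteq\Sigma$, put
\[
Z(\Sigma')=\bigcup_{\p\in\Sigma'}Z(\p)\qquad\text{and}\qquad W(\Sigma')=\frac1t\sum_{\p\in\Sigma'}m_\p\log N\p.
\]
\end{defin}

The next result is our substitute for $p$-adic linear forms in logarithms. Its constant does not depend on the primes involved.

\begin{thm}\label{thm:approx}
There is a constant $A=A(r,t)$ with the following property. Let $u\in(K^\times)^r$ have multiplicatively independent coordinates, and let $0<\eta\leq1/2$. If a system of approximations of level $d$ to $u$ satisfies $W(\Sigma)\geq\eta\,d\,h(u)$, then
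\[
|Z(\Sigma)|\geq\eta^Ad^{\,r}.
\]
\end{thm}

The proof uses a determinant built from several powers of $u$, a device familiar from work on Lehmer's problem \cite{CS}.

\begin{proof}
We use induction on $r$. For $r=0$ the set $Z(\Sigma)$ is a single point, and there is nothing to prove. Let $r\geq1$, write $Z=Z(\Sigma)$ and $W=W(\Sigma)$, and set
\[
J=12rt,\qquad\eps=\frac{\eta}{2J^2},\qquad M=\big(C_1(r)/\eps\big)^r.
\]
Since $\eta\leq1/2$, both $M$ and any constant depending only on $r$ and $t$ are at most $\eta^{-A'}$ for some $A'=A'(r,t)$. As $|Z|\geq1$, we may therefore assume that $d\geq M^2$ and that $d$ is large in terms of $r$ and $t$. In particular, $\eps d\geq1/\eps\geq J$.

Let $Y=\{z^j:z\in Z,\ 1\leq j\leq J\}$. Call a line \emph{rich} if its direction satisfies $\|a\|\leq M$ and it contains more than $d/M$ points of $Y$. The Galois group of $\Qbar/\Q$ preserves $Y$ and permutes the rich lines of each direction. Let $Y_0$ be the set of points of $Y$ that lie on no rich line; this set is $M$-sparse. Let
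\[
\Sigma'=\{\p\in\Sigma:\ z^j\in Y_0\text{ for all }z\in Z(\p)\text{ and all }1\leq j\leq J\}.
\]
We first show that $W(\Sigma')\leq W/2$.

Put $R=|Y_0|+J$. All powers of all points of $Z(\p)$ lie in a single cyclic group, whose order $o_\p$ is the order of $z_\p$. By \eqref{eq:localmu} we have $o_\p\leq\min\{d,2tN\p\}$, and hence
\[
o_\p\log d\leq2d\log N\p\leq4m_\p\log N\p.
\]
Indeed, the first inequality is clear if $N\p\geq\sqrt d$, and otherwise $o_\p\log d\leq2t\sqrt d\log d\leq2d\log2$ because $d$ is large. Summing over $\Sigma$ gives $|Y|\log d\leq4tW$. Moreover, $J\log d\leq(d/2)\log2\leq tW$, and $R\leq d^r+J\leq d^{2r}$. Therefore
\begin{equation}\label{eq:hadamard}
\tfrac12R\log R\leq rR\log d\leq5rtW.
\end{equation}

The points $u,u^2,\dots,u^J$ are distinct and not torsion. By Proposition \ref{prop:interp} and Lemma \ref{lem:add}, the $R$-element set $Y_0\cup\{u,\dots,u^J\}$ is $2\eps d$-independent. Hence there are $R$ monomials of degree at most $2\eps d$ whose values on this set form a matrix with nonzero determinant $\Delta$. We index the columns by the points. Note that $\Delta$ lies in $F=K(\mu_d)$. For every place $w$ of $F$ we have
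\[
|\Delta|_w\leq\prod_{j=1}^J\prod_{i=1}^r\max\{1,|u_i|_w\}^{2\eps dj}\cdot
\begin{cases}R^{R/2}&\text{if $w$ is archimedean,}\\ 1&\text{otherwise,}\end{cases}
\]
by Hadamard's inequality and the ultrametric inequality, respectively.

Now let $w$ lie over some $\p\in\Sigma'$, and let $\varpi$ be a uniformizer at $\p$. The inclusion $K_\p\subseteq F_w$ identifies $z_\p$ with a point $z\in Z(\p)$, and each of $z,\dots,z^J$ indexes a column. All entries of the matrix are $w$-integral. Subtracting the column of $z^j$ from that of $u^j$, for each $j$, produces $J$ columns divisible by $\varpi^{m_\p}$. Thus at these places we have the stronger bound $|\Delta|_w\leq|\varpi|_w^{Jm_\p}$. Since $\sum_{w\mid\p}n_w\log|\varpi|_w=-(\log N\p)/t$, the product formula and \eqref{eq:hadamard} give
\[
J\,W(\Sigma')\leq\tfrac12R\log R+2\eps dJ^2h(u)\leq5rtW+\eta\,d\,h(u)\leq6rtW.
\]
Hence $W(\Sigma')\leq W/2$, as claimed.

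For each $\p\in\Sigma\smallsetminus\Sigma'$ there is a pair $(j,a)$, with $1\leq j\leq J$ and $\|a\|\leq M$, such that $z^j$ lies on a rich line of direction $a$ for one, and hence every, $z\in Z(\p)$. There are at most $J(3M)^r$ such pairs. Thus a single pair $(j,a)$ works for all primes in a set $\Sigma''$ with
\[
W(\Sigma'')\geq\frac{W}{2J(3M)^r}>0.
\]
After permuting the coordinates, we may assume that $a_r\neq0$. The homomorphism
\[
\pi:\Gm^r\to\Gm^{r-1},\qquad\pi(x)=\big(x_i^{a_r}x_r^{-a_i}\big)_{1\leq i<r},
\]
is constant on each line of direction $a$. The point $u'=\pi(u^j)$ has multiplicatively independent coordinates, and $h(u')\leq rJM\,h(u)$. The points $\pi(z_\p^j)$ with $\p\in\Sigma''$, together with the same integers $m_\p$, form a system of approximations of level $d$ to $u'$, and
\[
W(\Sigma'')\geq\eta'd\,h(u'),\qquad\text{where}\quad\eta'=\frac{\eta}{2rJ^2M(3M)^r}.
\]
The set of torsion points attached to this system is $\{\pi(z^j):z\in Z(\Sigma'')\}$. Its size is at most the number of rich lines of direction $a$. These lines are disjoint, so there are at most $M|Y|/d\leq MJ|Z|/d$ of them. The induction hypothesis now yields
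\[
MJ|Z|/d\geq(\eta')^{A(r-1,t)}d^{\,r-1}.
\]
Both $\eta'$ and $1/(MJ)$ are bounded below by powers of $\eta$ with exponents depending only on $r$ and $t$, so this completes the induction.
\end{proof}

\section{Preperiodic points}\label{sec:preper}

Throughout this section $K$ has degree $t$, $c\in K$, and $f=f_{d,c}$. We put
\[
\gamma_v=\max\{1,|c|_v\}^{1/d}\qquad\text{and}\qquad H=\frac{h(c)}d=\sum_vn_v\log\gamma_v.
\]
Let $\iota_v=1$ if $v$ is archimedean and $\iota_v=0$ otherwise, so that $\sum_vn_v\iota_v=1$. Let $\nu=\nu(t)$ be the least positive height of an algebraic number of degree at most $t$, which exists by Northcott's theorem. Our first two lemmas are variants of estimates in \cite[\S3]{DH24} and \cite[\S2]{DH25}.

\begin{lem}\label{lem:size}
Let $\alpha\in\PrePer(f,K)$. Then
\[
\big|\log^+|\alpha|_v-\log\gamma_v\big|\leq3\iota_v/d\quad\text{for all }v,\qquad\text{and hence}\qquad|h(\alpha)-H|\leq3/d.
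\]
If $v$ is archimedean, then $|\alpha|_v\leq2\gamma_v$; if moreover $\gamma_v^{d-1}\geq4$, then $|\alpha|_v^d\geq\gamma_v^d/2$.
\end{lem}

\begin{proof}
Let $\rho$ be the maximum of $1$ and the numbers $|f^j(\alpha)|_v$, $j\geq0$. If $v$ is finite, then $\rho^d\leq\max\{\rho,|c|_v\}$, so $\rho\leq\gamma_v$. If in addition $|c|_v>1$, then $|f(\alpha)|_v\leq\gamma_v<|c|_v$, which forces $|\alpha|_v=\gamma_v$.

If $v$ is archimedean, then $\rho^d\leq2\max\{\rho,\gamma_v^d\}$, so $\rho\leq2^{1/(d-1)}\gamma_v\leq2\gamma_v$. When $\gamma_v^{d-1}\geq4$, it follows that $|\alpha|_v^d\geq\gamma_v^d-2\gamma_v\geq\gamma_v^d/2$. Whether or not $\gamma_v^{d-1}\geq4$, we thus have $\max\{1,|\alpha|_v\}\geq4^{-1/(d-1)}\gamma_v$. Finally, $(\log4)/(d-1)\leq3/d$.
\end{proof}

\begin{lem}\label{lem:dichotomy}
Let $d>6/\nu$ and $\alpha\in\PrePer(f,K)$. If $h(c)\leq\log3$, then $h(\alpha)=0$. If $h(c)>\log3$, then $h(\alpha)\geq\nu$ and $H\geq\nu/2$.
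\end{lem}

\begin{proof}
In the first case $h(\alpha)\leq(3+\log3)/d<\nu$. In the second case, suppose that $h(\alpha)=0$. Then $h(f(\alpha))\leq6/d<\nu$, so $h(f(\alpha))=0$, and $h(c)=h(f(\alpha)-\alpha^d)\leq\log2$, a contradiction. Hence $h(\alpha)\geq\nu$ and $H\geq\nu-3/d\geq\nu/2$.
\end{proof}

Next we show that preperiodic points with distinct images have almost coprime numerators. This provides the independence required in Theorem \ref{thm:approx}.

\begin{lem}\label{lem:indep}
Let $h(c)>\log3$, and let $\alpha_1,\dots,\alpha_n\in\PrePer(f,K)$ have pairwise distinct images. If $d>n(2+22/\nu)$, then $\alpha_1,\dots,\alpha_n$ are multiplicatively independent.
\end{lem}

\begin{proof}
The $\alpha_i$ are nonzero by Lemma \ref{lem:dichotomy}. For $\beta\in K^\times$ put $\ell_v(\beta)=\log^+|1/\beta|_v$, so that $\sum_vn_v\ell_v(\beta)=h(\beta)$. For $i\neq j$, the number $\beta=\alpha_i^d-\alpha_j^d=f(\alpha_i)-f(\alpha_j)$ is nonzero, and
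\[
d\min\{\ell_v(\alpha_i),\ell_v(\alpha_j)\}\leq\ell_v(\beta)+\iota_v\log2.
\]
Lemma \ref{lem:size} gives $h(\beta)\leq2H+6/d+\log2$, and so
\begin{equation}\label{eq:gcd}
\sum_vn_v\min\{\ell_v(\alpha_i),\ell_v(\alpha_j)\}\leq(2H+5)/d.
\end{equation}
Suppose that $\prod\alpha_i^{b_i}=1$ is a nontrivial relation, numbered so that $|b_1|$ is maximal. Then $\ell_v(\alpha_1)\leq\sum_{i\geq2}\big(\ell_v(\alpha_i)+\log^+|\alpha_i|_v\big)$. If $\ell_v(\alpha_1)>0$, then $\log^+|\alpha_1|_v=0$, and so $\log^+|\alpha_i|_v\leq6\iota_v/d$ by Lemma \ref{lem:size}. It follows that for all $v$,
\[
\ell_v(\alpha_1)\leq\sum_{i=2}^n\Big(\min\{\ell_v(\alpha_1),\ell_v(\alpha_i)\}+6\iota_v/d\Big);
\]
note that this is trivial if one of the minima equals $\ell_v(\alpha_1)$. Summing over $v$ and using \eqref{eq:gcd}, we obtain $H-3/d\leq h(\alpha_1)\leq(n-1)(2H+11)/d$. Thus $d\leq n(2+11/H)\leq n(2+22/\nu)$, contrary to our assumption.
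\end{proof}

We need two classical consequences of Baker's theory, neither of which involves a choice of finite place. The first is Schinzel's theorem on primitive divisors \cite{Sch}. The second is the archimedean case, with one logarithm, of \cite[Proposition 3.12]{BEG}.

\begin{prop}\label{prop:baker}
There are constants $C_2(t)$ and $C_3(t)$ such that the following hold for every $u\in K^\times$ that is not a root of unity.
\begin{enumerate}
\item[\textup{(1)}] If $d\geq C_2(t)$, then there is a prime $\p$ of $K$ such that $\ord_\p(u)=0$ and $u$ has multiplicative order exactly $d$ modulo $\p$.
\item[\textup{(2)}] If $d\geq3$ and $v$ is archimedean, then $\log|u^d-1|_v\geq-C_3(t)\,h(u)\log d$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $D_0(t)>\max\{C_2(t),\,4+44/\nu\}$, and let $d\geq D_0(t)$.

\smallskip
\emph{Step 1: the case $n=2$.} If $f$ has two distinct periodic points in $K$, call them $\alpha$ and $\beta$. Otherwise $f$ has a single periodic point $\beta\in K$, which is fixed, and some preperiodic point in $K$ is not mapped to $\beta$. Following its orbit, we find $\alpha\in K$ with $f(\alpha)\neq\beta=f^2(\alpha)$, so that $f(\alpha)=\zeta\beta$ with $1\neq\zeta\in\mu_{K,d}$. In both cases $f(\alpha)\neq f(\beta)$, and so $u=\alpha/\beta$ is not a root of unity by Lemma \ref{lem:indep}. Let $\p$ be the prime given by Proposition \ref{prop:baker}(1). Then $N\p\equiv1\pmod d$, and in particular $\p\nmid d$.

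Suppose that $\p$ is not a pole of $c$, so that all preperiodic points in $K$ are $\p$-integral. In the first case, let $G(X,Y)=(X^d-Y^d)/(X-Y)\in\Z[X,Y]$, and let $k$ be a common period of $\alpha$ and $\beta$. As in \cite{Ben01}, we have the telescoping identity
\[
\prod_{j=0}^{k-1}G\big(f^j(\alpha),f^j(\beta)\big)=\prod_{j=0}^{k-1}\frac{f^{j+1}(\alpha)-f^{j+1}(\beta)}{f^j(\alpha)-f^j(\beta)}=1.
\]
All the factors are $\p$-integral, but $G(\alpha,\beta)=\beta^{d-1}(u^d-1)/(u-1)$ is divisible by $\p$, a contradiction. In the second case, $\zeta-1=\beta^{d-1}(u^d-1)$ is divisible by $\p$, which is impossible because $\zeta-1$ divides $d$. Hence $\p$ is a pole of $c$, and $s_d(c)\geq1$. This proves the theorem for $n=2$.

By Lemma \ref{lem:size}, at any pole $\p$ all points of $\PrePer(f,K)$ have the same valuation $-e_\p$, where $e_\p=-\ord_\p(c)/d$ is a positive integer. The pole contributes $(e_\p\log N\p)/t$ to $H$. Thus the pole just found gives
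\begin{equation}\label{eq:Hlarge}
H\geq(\log d)/t.
\end{equation}

\smallskip
\emph{Step 2: a system of approximations.} From now on let $n\geq3$ and $r=n-1\geq2$. Since $s_d(c)\geq1$ by Step 1, any bounded range of $d$ can be absorbed into $\kappa(n,t)$. We may therefore assume that $d$ is large in terms of $n$ and $t$. Let $\alpha_1,\dots,\alpha_n$ be the given points, and put $u_i=\alpha_i/\alpha_n$ for $1\leq i\leq r$. The $u_i$ are multiplicatively independent by Lemma \ref{lem:indep}. Lemmas \ref{lem:size} and \ref{lem:dichotomy} give
\begin{equation}\label{eq:hu}
h(u_i)=\sum_vn_v\log\max\{|\alpha_i|_v,|\alpha_n|_v\}\leq H+3/d\leq2H.
\end{equation}
Moreover,
\begin{equation}\label{eq:close}
u_i^d-1=\big(f(\alpha_i)-f(\alpha_n)\big)/\alpha_n^d.
\end{equation}

Let $\Sigma$ be the set of all poles of $c$. For $\p\in\Sigma$, each $u_i$ is a $\p$-adic unit, and \eqref{eq:close} gives $\ord_\p(u_i^d-1)\geq(d-1)e_\p$. As $d$ is large, we have $\ord_\p(d)\leq t\log_2d\leq d/2-1$. Hensel's lemma therefore provides roots $z_{\p,i}\in K_\p$ of $X^d-1$ with
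\[
\ord_\p(u_i-z_{\p,i})\geq m_\p:=(d-1)e_\p-\ord_\p(d)\geq d/2.
\]
This is a system of approximations of level $d$ to $u=(u_1,\dots,u_r)$.

Now let $v$ be archimedean. If $\gamma_v^{d-1}\geq4$, then \eqref{eq:close} and Lemma \ref{lem:size} give $|u_1^d-1|_v\leq8\gamma_v^{1-d}$. By Proposition \ref{prop:baker}(2) and \eqref{eq:hu}, we obtain
\[
(d-1)\log\gamma_v\leq\log8+2C_3(t)H\log d,
\]
and this is trivially true if $\gamma_v^{d-1}<4$. Since $H\geq\nu/2$, there is a constant $C_4(t)$ such that
\begin{equation}\label{eq:total}
W(\Sigma)\geq(d-1)\sum_{v\nmid\infty}n_v\log\gamma_v-\log d\geq dH-C_4(t)H\log d.
\end{equation}

\smallskip
\emph{Step 3: discarding the poles at which $z_\p$ has order less than $d$.} Let $A=A(r,t)$ be as in Theorem \ref{thm:approx}. For an integer $P\geq2$, put
\[
\theta=\prod_{p\leq P}\Big(1-\frac1p\Big)\qquad\text{and}\qquad\eta=\frac{\theta}{8r},
\]
where $p$ runs over primes. Since $\theta\gg1/\log P$ by Mertens' theorem, we may fix $P=P(n,t)$ such that $\eta^A\geq1/P$. By \eqref{eq:hu} we have $\eta\,d\,h(u)\leq\theta dH/4$. Hence Theorem \ref{thm:approx} shows that for every $\Sigma'\subseteq\Sigma$,
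\begin{equation}\label{eq:apply}
W(\Sigma')\geq\theta dH/4\quad\Longrightarrow\quad|Z(\Sigma')|\geq d^{\,r}/P.
\end{equation}

Let $\Omega$ be the set of $\zeta\in\mu_d$ such that $\zeta^{d/p}=1$ for some prime $p\mid d$ with $p\leq P$. Then $|\Omega|\leq(1-\theta)d$, and $g(X)=\prod_{\zeta\in\Omega}(X-\zeta)$ lies in $\Z[X]$. Let $\Sigma_1$ be the set of $\p\in\Sigma$ with $g(z_{\p,1})=0$. The number $g(u_1)$ is nonzero, and $\ord_\p g(u_1)\geq m_\p$ for all $\p\in\Sigma_1$. Thus, by \eqref{eq:hu},
\begin{equation}\label{eq:sigma1}
W(\Sigma_1)\leq h(g(u_1))\leq|\Omega|\big(h(u_1)+\log2\big)\leq(1-\theta)dH+2d.
\end{equation}
Let $\Sigma_2$ be the set of $\p\in\Sigma$ such that $z_\p^{d/p}=(1,\dots,1)$ for some prime $p\mid d$ with $p>P$. Since $r\geq2$, we have $|Z(\Sigma_2)|\leq\sum_{p>P}(d/p)^r<d^{\,r}/P$. Hence \eqref{eq:apply} gives
\begin{equation}\label{eq:sigma2}
W(\Sigma_2)<\theta dH/4.
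\end{equation}
Finally, let $\Sigma_3=\Sigma\smallsetminus(\Sigma_1\cup\Sigma_2)$. Combining \eqref{eq:total}, \eqref{eq:sigma1}, and \eqref{eq:sigma2}, we find that
\[
W(\Sigma_3)\geq\tfrac34\theta dH-2d-C_4(t)H\log d\geq\tfrac14\theta dH,
\]
where the last inequality holds for large $d$ by \eqref{eq:Hlarge}. Thus $|Z(\Sigma_3)|\geq d^{\,r}/P$ by \eqref{eq:apply}. Each orbit $Z(\p)$ has at most $d$ elements, and so $|\Sigma_3|\geq d^{\,n-2}/P$.

It remains to check that $s_d(c)$ counts every $\p\in\Sigma_3$. By construction $z_\p$ has order exactly $d$, so $K_\p$ contains all $d$th roots of unity. If the residue characteristic $p$ divided $d$, then $K_\p$ would contain the $p$th roots of unity. We would then have $p\leq t+1$, and \eqref{eq:localmu} would give $d\leq2t(t+1)^t$. As $d$ is large, we conclude that $p\nmid d$, and hence that $d\mid N\p-1$.
\end{proof}

The classification and its corollaries now follow quickly.

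\begin{proof}[Proof of Theorem \ref{thm:class}]
Take $D(t)\geq\max\{D_0(t),\,1/\kappa(3,t),\,2t+3\}$. Statement (3) follows from Lemma \ref{lem:dichotomy} and Kronecker's theorem.

For (2), let $I=f(\PrePer(f,K))$. Then $f(I)\subseteq I$, and $\PrePer(f,K)$ consists of one $\mu_{K,d}$-orbit above each point of $I$. Since $s_d(c)<\kappa(3,t)d$, Theorem \ref{thm:main} gives $|I|\leq2$. If $I=\{y\}$, then $y$ is the only fixed point of $f$ in $K$, and (a) holds. If $|I|=2$, then $s_d(c)\geq1$ by Theorem \ref{thm:main}. In this case either $f$ permutes $I=\{x,y\}$, or $f$ maps $I$ to a fixed point $y$ and $I=\{y,\zeta y\}$ with $\zeta y=f(x)$ for some $x\in K$. This is (b).

In case (b), the point $(x:y:1)$ has degree at most $t$ and lies on one of the finitely many plane curves
\[
\frac{X^d-Y^d}{X-Y}=\pm T^{d-1},\qquad X^d-Y^d=(\zeta-1)YT^{d-1}\quad(1\neq\zeta\in\mu_d),
\]
and the curve and the point together determine $c$. In each case the three partial derivatives have no common zero in $\PP^2$. These are therefore smooth plane curves of degree at least $d-1$, and by Max Noether's theorem they have gonality at least $d-2>2t$. By Frey's consequence \cite[Proposition 2]{Fre} of Faltings' theorem, a curve over a number field with gonality greater than $2t$ has only finitely many points of degree at most $t$. This completes the proof of (2).

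By (2), it suffices to prove (1) when $h(c)\leq\log3$. This case is treated in \cite{DH24}, and we recall the argument. Embed $K$ in $\mathbb C$. By (3), every point of a cycle is $0$, or $c=f(0)$, or one of the at most two points with $|z|=|z-c|=1$. A cycle of length greater than $3$ must therefore have the form $0\mapsto c\mapsto\omega c\mapsto\omega^{-1}c\mapsto0$, where $|c|=1$ and $\omega$ is a primitive sixth root of unity. The second arrow gives $c^d=(\omega-1)c=\omega^2c$. The third then gives $\omega^{d+2}=\omega^{-1}-1=\omega^{-2}$, so $\omega^d=\omega^2$. But then $f(\omega^{-1}c)=2c\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
For (1), let $d\geq D_0(t)$ and $d>1/\kappa(k+3,t)$. If $h(c)\leq\log3$, then there are at most $|\mu_K|+1$ preperiodic points in $K$ by Lemma \ref{lem:dichotomy}. Otherwise, Theorem \ref{thm:main} shows that they have at most $k+2$ distinct images, each of which has at most $|\mu_K|$ preimages in $K$. For (2), note that $|\mu_K|$ is bounded in terms of $t$. Thus (1) with $k=1$ covers all $d$ that are large in terms of $s$ and $t$. For each of the remaining degrees, \cite[Theorem 7.1]{Ben07} gives a bound depending only on $d$, $s$, and $t$.
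\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:portraits}]
We may assume that there is some $\alpha\in\PrePer(f,K)$. If $h(c)\leq\log3$, then $c=f(\alpha)-\alpha^d$ is an algebraic integer by Theorem \ref{thm:class}(3). For algebraic integers $c$ and $d$ large in terms of $t$, the assertion is \cite[Corollary 1.3]{DH25}. Now let $h(c)>\log3$. In case (a) of Theorem \ref{thm:class}, the skeleton is a single loop. In case (b) it consists of two loops, of a $2$-cycle, or of a loop with a tail of length two. These are the graphs (1)a, (1,1), (2)a, and (1)b of \cite[Table 1]{DH25}.
\end{proof}

\end{document}
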